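\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LB}{\textsc{LBHom}}
\newcommand{\LS}{\textsc{LSHom}}
\newcommand{\LI}{\textsc{LIHom}}
\newcommand{\RA}{\textsc{Role Assignment}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Running Times for Locally Constrained Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problems \LB{} and \LS{} ask for a homomorphism from a guest graph $G$ to a host graph $H$ that maps every neighbourhood bijectively, or surjectively, onto the neighbourhood of the image. Bulteau, Dabrowski, K\"ohler, Ordyniak and Paulusma proved that both are fixed-parameter tractable in the fracture number of $G$. We determine the optimal dependence on this parameter. If deleting $k$ vertices from $G$ leaves components with at most $c$ vertices, then both problems can be solved on connected inputs of size $n$ in time $2^{2^{O(c(k+c))}}n$, and so can \RA. Under the Exponential Time Hypothesis, the exponent $c(k+c)$ is optimal for \LB{} and \LS{} throughout the range $k\ge2$, $c\ge1$. For $k=1$ single-exponential time suffices. The case $k=2$ shows that \textsc{$2$-FoldCover} and \textsc{RegularCover} are NP-complete. We also prove that \LB{} and \LS{} are W[1]-hard parameterized by path-width, even on cubic graphs. This answers the open question about treewidth plus maximum degree.
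\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a \emph{guest} graph $G$ to a \emph{host} graph $H$ is a map $\phi:V(G)\to V(H)$ that sends edges to edges. For each vertex $v$ it induces a map from $N_G(v)$ to $N_H(\phi(v))$.

\heading{Locally constrained homomorphisms.}
If all these induced maps are bijective, surjective or injective, then $\phi$ is \emph{locally bijective}, \emph{locally surjective} or \emph{locally injective}. The existence problems, with both graphs in the input, are called \LB, \LS{} and \LI; see \cite{FK08} for a survey. Chaplick et al.~\cite{CFHPT} showed that all three are NP-complete for guests of bounded path-width, and solvable in time $n^{O(\tw(G))}$ for guests of bounded degree.

A locally bijective homomorphism is also called a \emph{cover}. The restriction of \LB{} to connected graphs with $|V(G)|=r|V(H)|$ is \textsc{$r$-FoldCover}~\cite{Bo89}. For $r=1$ this is graph isomorphism, and for $r\ge3$ it is NP-complete~\cite{CFHPT,FKKN}. Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{FKKN} left open the case $r=2$. They also left open the complexity of \textsc{RegularCover}, which asks whether $H$ is the quotient of $G$ by a semiregular group of automorphisms.

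\heading{An Application.}
In the \RA{} problem, which comes from the study of social networks~\cite{EB91}, only $G$ and an integer $h$ are given. For connected $G$, the question is whether $G$ has a locally surjective homomorphism to some connected graph on $h$ vertices, with loops allowed.

\heading{Our Focus.}
A set $D\subseteq V(G)$ is a \emph{$c$-deletion set} if no component of $G-D$ has more than $c$ vertices. The \emph{fracture number} $\fr(G)$ is the least $k$ for which $G$ has a $k$-deletion set of size at most $k$. Taking $c=1$ gives the vertex cover number $\vc(G)$.

The main theorem of Bulteau et al.~\cite{BDKOP} states that \LB{} and \LS{} are fixed-parameter tractable in $k+c$ when $G$ has a $c$-deletion set of size at most $k$. They prove the same for \RA. Their integer linear program (ILP) has a variable for every type of component with up to $kc(k+c)$ vertices, and their bounds on its size lead to a parameter dependence of $2^{2^{O(\fr^6)}}$. We know of no faster algorithm and of no earlier double-exponential lower bound. Our question is the following.

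\medskip\noindent
\emph{What is the best possible running time for \LB{} and \LS{} in terms of $k$ and $c$?}
\medskip

We also address the question, raised in \cite{CFHPT} and repeated in \cite{BDKOP}, whether the two problems are fixed-parameter tractable in treewidth plus maximum degree.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
guest graph parameter & previously & upper bound & excluded by ETH\\
\midrule
$(k,c)$ with $k\ge2$ & FPT \cite{BDKOP} & $2^{2^{O(c(k+c))}}$ & $2^{2^{o(c(k+c))}}$\\
fracture number & FPT \cite{BDKOP} & $2^{2^{O(\fr^2)}}$ & $2^{2^{o(\fr^2)}}$\\
vertex cover number & FPT \cite{BDKOP} & $2^{2^{O(\vc)}}$ & $2^{2^{o(\vc)}}$\\
$(k,c)$ with $k=1$ & FPT \cite{BDKOP} & $2^{O(c\log c)}$ & \\
treewidth, for cubic graphs & XP \cite{CFHPT} & $n^{O(\tw)}$ \cite{CFHPT} & $f(\tw)\,n^{o(\tw)}$\\
\bottomrule
\end{tabular}
\caption{Running times for \LB{} and \LS, up to polynomial factors. Entries without a citation are proved here.}
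\label{tab}
\end{table}

\heading{Our Results.}
In Section~\ref{s:appl} we solve \LB, \LS{} and \RA{} in time $2^{2^{O(c(k+c))}}n$ (Theorems~\ref{t:alg} and~\ref{t:role}). In Section~\ref{s:lower} we prove a matching lower bound for \LB{} and \LS{} under the Exponential Time Hypothesis (ETH), however $k\ge2$ and $c\ge1$ grow relative to each other (Theorem~\ref{t:lower}). The condition $k\ge2$ is necessary (Theorem~\ref{t:one}). The hard instances for $k=2$ are instances of \textsc{$2$-FoldCover}, which settles the two questions from \cite{FKKN} mentioned above (Corollary~\ref{c:two}).

In Section~\ref{s:pw} we show that \LB, \LS{} and \LI{} are W[$t$]-hard for every $t$ when parameterized by the path-width of the guest, even if both graphs are cubic (Theorem~\ref{t:pw}). Under ETH, the exponent in the algorithm of \cite{CFHPT} is optimal up to a constant factor. Table~\ref{tab} gives an overview.

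\heading{Techniques.}
From \cite{BDKOP} we take the plan of separating off the vertices of high degree, sorting components into types and counting small groups of components by an ILP. We change it in two ways. First, we put all large components of the host into a \emph{core} of bounded size, so that types are needed only for components with at most $c$ vertices. Second, we bound the number of constraints rather than the number of variables, and apply the algorithm of Eisenbrand and Weismantel~\cite{EW}.

Like other double-exponential lower bounds~\cite{CPP,FGK}, ours give $N$ objects names of $O(\log N)$ bits. For $k=2$ the names cannot be stored in the edges to the deletion set. We store them in the $\Theta(c^2)$ independent cycles of a component, using voltage graphs~\cite{GT}. For Theorem~\ref{t:pw} we join prisms so that each can be reflected independently of the others. A cover then folds a linkage onto a cycle.

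\section{Preliminaries}

Guests are simple graphs, hosts may have loops, and $\deg(v)=|N(v)|$. We write $n$ for the total number of vertices and edges in the input, and $[r]=\{1,\dots,r\}$. Logarithms have base $2$.

\subsection{Parameterized Complexity}

We use the standard notions of parameterized complexity and two known hardness results. An instance of \textsc{Positive 1-in-3-SAT} is a list of $N$ clauses, each a set of three variables. It is \emph{satisfiable} if some assignment makes exactly one variable of each clause true. By repeating clauses, we may assume that every variable lies in at least two clauses. Schaefer's reduction from \textsc{3-SAT} has linear size, so the sparsification lemma gives the following.

\begin{proposition}[\cite{IPZ,Sch}]\label{p:sat}
\textsc{Positive 1-in-3-SAT} is NP-complete. Under ETH it cannot be solved in time $2^{o(N)}$.
\end{proposition}

An instance of \textsc{Binary CSP} has variables with values in $[d]$ and constraints, each of which lists the allowed values for a pair of variables. Its \emph{primal graph} joins the constrained pairs. The next statement holds already for the special cases \textsc{List Colouring}~\cite{BGNS} and \textsc{Clique}~\cite{CHKX}, respectively.

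\begin{proposition}\label{p:csp}
Let \textsc{Binary CSP} be given with a path decomposition of width $w$ of the primal graph. Parameterized by $w$, it is W[$t$]-hard for every $t$. Under ETH it cannot be solved in time $f(w)n^{o(w)}$ for any computable $f$.
\end{proposition}

\subsection{Locally Constrained Homomorphisms}

\begin{observation}\label{o:lift}
Let $\phi$ be a locally surjective homomorphism from $G$ to $H$ and let $v\in V(G)$. Then $\deg(v)\ge\deg(\phi(v))$, and every walk in $H$ from $\phi(v)$ is the image of a walk in $G$ from $v$. In particular, $\phi$ is surjective if $H$ is connected.
\end{observation}

A partition $V_1,\dots,V_r$ of the vertex set is \emph{equitable with matrix $M$} if each vertex of $V_i$ has exactly $M_{ij}$ neighbours in $V_j$. The next lemma is a form of a result of Kristiansen and Telle~\cite{KT}. It lets one reduction serve for both \LB{} and \LS.

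\begin{lemma}\label{l:KT}
If $H$ is connected and $G$ and $H$ have equitable partitions with the same matrix, then every locally surjective homomorphism $\phi$ from $G$ to $H$ is locally bijective.
\end{lemma}
\begin{proof}
The common matrix is irreducible, so it has a positive eigenvector, with eigenvalue $\rho$, say. This lifts to positive $\rho$-eigenvectors $y$ and $x$ of the adjacency matrices $A_G$ and $A_H$. Let $x'=x\circ\phi$. Local surjectivity gives $(A_Gx')(v)\ge\rho x'(v)$, with equality only if $\phi$ is injective on $N_G(v)$. Since $y^{\top}A_Gx'=\rho y^{\top}x'$, equality holds for every $v$.
\end{proof}

\subsection{Integer Linear Programming}

\begin{proposition}[\cite{EW}]\label{p:ilp}
Let $A\in\Z^{m\times\nu}$ have entries of absolute value at most $\Delta$, and let $b\in\Z^m$. Whether $Ax=b$ has a non-negative integer solution can be decided in time $O(m\Delta)^m\,\nu\,(1+\|b\|_1)$.
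\end{proposition}

\section{A Faster Algorithmic Framework}\label{s:frame}

In this section $G$ and $H$ are connected, $D$ is a non-empty $c$-deletion set of $G$ with $|D|\le k$, and $q=k+c$. We treat \LS{} and \LB{} together, and call a homomorphism of the required kind a \emph{solution}.

\subsection{Mapping the Deletion Set}

Let $B$ be the set of vertices of $H$ of degree at least $q$. A component of $H-B$ is \emph{small} if it has at most $c$ vertices, and \emph{large} otherwise. The first lemma collects observations from \cite{BDKOP}.

\begin{lemma}\label{l:struct}
If $\phi$ is a solution, then $\phi^{-1}(B)\subseteq D$, $|B|\le k$, and $\phi(D)$ is a $c$-deletion set of $H$. Moreover, the large components of $H-B$ have at most $kcq$ vertices in total.
\end{lemma}
\begin{proof}
Vertices outside $D$ have degree less than $q$. By Observation~\ref{o:lift}, $\phi^{-1}(B)\subseteq D$ and $B\subseteq S:=\phi(D)$. Let $Q$ be a component of $H-S$ and let $\phi(v)\in Q$. Walks in $Q$ from $\phi(v)$ lift to walks from $v$ that avoid $D$. So $Q$ lies in the image of one component of $G-D$, and $|Q|\le c$.

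Hence each large component of $H-B$ consists of vertices of $S\setminus B$ and components of $H-S$ adjacent to them. The total size is at most $k(1+(q-1)c)\le kcq$.
\end{proof}

From now on we assume that $H$ satisfies these two size bounds, as otherwise there is no solution. Order the vertices of every component arbitrarily. The \emph{type} of a component of $G-D$ is its adjacency matrix together with its matrix of adjacencies to $D$. The type of a small component of $H-B$ is defined in the same way, with $B$ in place of $D$. In each graph there are at most $T=2^{cq+1}$ types.

The \emph{core} $K$ of $H$ is the subgraph induced by $B$, the large components, and $k$ small components of each type, or all of them if there are fewer than $k$. Thus
\[
|V(K)|\le\kappa:=k+kcq+kcT=2^{O(cq)}.
\]
The remaining components of $H-B$ are \emph{outer}. Each has a component of the same type in the core.

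\begin{lemma}\label{l:core}
If there is a solution, then there is one that maps $D$ into the core.
\end{lemma}
\begin{proof}
The image of $D$ meets at most $k$ small components. Permuting components of equal type is an automorphism of $H$, and some such automorphism moves these components into the core.
\end{proof}

\subsection{ILP Formulation}

Fix a homomorphism $\psi$ from $G[D]$ to $K$. A \emph{placement} of a component $C$ of $G-D$ is a map $f:V(C)\to V(H)\setminus B$ such that, for every $v\in V(C)$, the map $\psi\cup f$ sends $N_G(v)$ onto $N_H(f(v))$. In the bijective case it must do so bijectively. The image of $f$ lies in one component of $H-B$, so it lies in the core or in one outer component.

A placement of $C$ carries over to any component of the same type as $C$. A placement into an outer component $Q$ also carries over to any component of $H-B$ of the same type as $Q$. Indeed, if such a placement exists, then $\psi$ maps all neighbours of $C$ in $D$ into $B$.

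A \emph{demand} is a pair $(d,y)$ with $d\in D$ and $y\in N_H(\psi(d))$. A neighbour of $d$ \emph{serves} this demand if it is mapped to $y$. The demand is \emph{met} if it has at least one server, or exactly one in the bijective case. By Lemma~\ref{l:struct}, the solutions extending $\psi$ are exactly the choices of one placement per component that meet all demands.

Let $Q$ be an outer component of type $\sigma$. A \emph{bundle} for $\sigma$ is a multiset of at most $kc$ pairs $(\tau,f)$, where $f$ is a placement into $Q$ of a component of type $\tau$, such that these placements together meet all demands $(d,y)$ with $y\in V(Q)$. This notion does not depend on the choice of $Q$.

We use a variable $x_{\tau,f}$ for each type $\tau$ of $G-D$ and each placement $f$ of that type into the core, and a variable $z_\beta$ for each bundle $\beta$. Let $n_\tau$ be the number of components of $G-D$ of type $\tau$, and $m_\sigma$ the number of outer components of type $\sigma$. Let $\beta(\tau)$ be the number of members of $\beta$ with first entry $\tau$. Let $a_{\tau,f}(d,y)$ be the number of servers of $(d,y)$ that the placement $f$ provides. The constraints are:
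\begin{align}
\sum_f x_{\tau,f}+\sum_\beta\beta(\tau)z_\beta&=n_\tau &&\text{for each type $\tau$ of $G-D$,}\label{e:1}\\
\sum_{\beta\text{ for }\sigma}z_\beta&=m_\sigma &&\text{for each outer type $\sigma$,}\label{e:2}\\
|N_G(d)\cap\psi^{-1}(y)|+\sum_{\tau,f}a_{\tau,f}(d,y)\,x_{\tau,f}&\ge1 &&\text{for each demand with $y\in V(K)$.}\label{e:3}
\end{align}
In the bijective case \eqref{e:3} is an equation.

\begin{lemma}\label{l:ilp}
The system \eqref{e:1}--\eqref{e:3} has a non-negative integer solution if and only if $\psi$ extends to a solution.
\end{lemma}
\begin{proof}
Suppose the system is satisfied. By \eqref{e:2} we can give each outer component one bundle, using each $\beta$ exactly $z_\beta$ times. By \eqref{e:1} we can distribute the components of $G-D$ over these bundles and the core placements. The bundles meet the demands outside the core, and \eqref{e:3} takes care of the rest. This direction does not use the degrees of the vertices in $B$.

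Conversely, let $\phi$ extend $\psi$ and let $Q$ be an outer component. There are at most $kc$ demands $(d,y)$ with $y\in V(Q)$, and no vertex of $D$ serves any of them. As $G$ is connected, every component mapped into $Q$ serves at least one. In the bijective case these components therefore form a bundle.

In the surjective case, keep one serving component for each of these demands, and move the other components mapped into $Q$ to a core component of the same type as $Q$. All demands are still met, and the components left in $Q$ form a bundle. After doing this for every $Q$, we count bundles and core placements and obtain values satisfying the system.
\end{proof}

\subsection{Size and Solution of the ILP}

\begin{lemma}\label{l:time}
Given the core and the numbers $n_\tau$ and $m_\sigma$, the system can be constructed and solved in time $2^{2^{O(cq)}}n$.
\end{lemma}
\begin{proof}
There are at most $T\kappa^c$ candidates for core placements and at most $T(Tc^c+1)^{kc}$ candidates for bundles. Both numbers are $2^{O(kc^2q)}$, and each candidate can be checked in time $2^{O(cq)}$. After adding slack variables, the system has $m\le2T+k\kappa=2^{O(cq)}$ rows, coefficients of absolute value at most $kc$, and a right-hand side with $\|b\|_1\le n+k^2\kappa$. Now apply Proposition~\ref{p:ilp}.
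\end{proof}

\section{Applications of the Framework}\label{s:appl}

\begin{theorem}\label{t:alg}
Let $k,c\ge1$. If $G$ and $H$ are connected and $G$ has a $c$-deletion set of size at most $k$, then \LB{} and \LS{} can be solved in time $2^{2^{O(c(k+c))}}n$.
\end{theorem}
\begin{proof}
A $c$-deletion set meets every connected set of $c+1$ vertices. Branching on such sets finds $D$ in time $O((c+1)^kn)$; if $D$ is empty, add any vertex. Compute $B$ and reject if a size bound of Lemma~\ref{l:struct} fails. Then compute the types, their multiplicities and the core, in time $2^{O(cq)}n$. By Lemmas~\ref{l:core} and~\ref{l:ilp} it suffices to solve the system for each of the at most $\kappa^k$ choices of $\psi$. Lemma~\ref{l:time} gives the running time.
\end{proof}

For disconnected graphs, each component of $G$ must map to some component of $H$. Trying all pairs costs at most another factor $n$.

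\begin{theorem}\label{t:role}
Let $k,c\ge1$. If $G$ is connected and has a $c$-deletion set of size at most $k$, then \RA{} can be solved in time $2^{2^{O(c(k+c))}}n$.
\end{theorem}
\begin{proof}
We may assume $h\le|V(G)|$. The core of a connected host is connected, because a path through an outer component can be rerouted through a core component of the same type.

Enumerate all connected graphs $K$ on at most $\kappa$ vertices, with loops allowed, all $B\subseteq V(K)$ with $|B|\le k$, and all homomorphisms $\psi$ from $G[D]$ to $K$. There are $2^{2^{O(cq)}}$ choices. Form bundles for every possible type $\sigma$ of a connected graph with at most $c$ vertices and at least one edge to $B$. Replace \eqref{e:2} by the single equation
\[
\sum_\sigma|\sigma|\sum_{\beta\text{ for }\sigma}z_\beta=h-|V(K)|,
\]
where $|\sigma|$ is the number of vertices of $\sigma$. The bounds in the proof of Lemma~\ref{l:time} remain valid.

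If a suitable host exists, then its core gives a feasible system, by Lemmas~\ref{l:core} and~\ref{l:ilp}. Conversely, given values satisfying the system, attach to $K$ one new component for each bundle used. The resulting graph is connected and has $h$ vertices. The first part of the proof of Lemma~\ref{l:ilp} gives a locally surjective homomorphism to it.
\end{proof}

With only one deleted vertex, a matching can replace the ILP.

\begin{theorem}\label{t:one}
If $G$ has a $c$-deletion set of size at most $1$, then \LB{} and \LS{} can be solved in time $2^{O(c\log c)}n^{O(1)}$.
\end{theorem}
\begin{proof}
We may assume that $G$ and $H$ are connected and that $D=\{d\}$. Try every image $s$ of $d$. All other vertices of $G$ have degree at most $c$.

Suppose that $\deg(s)>c$. Then only $d$ can map to $s$. We reject $s$ if it has a loop or if $H-s$ has a component with more than $c$ vertices. Otherwise $B=\{s\}$. A placement into a component $Q$ of $H-s$ is onto $Q$, and every preimage of a neighbour of $s$ is adjacent to $d$. So each placement into $Q$ serves all demands $(d,y)$ with $y\in V(Q)$.

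Form a bipartite graph that joins a component $C$ of $G-d$ to $Q$ if some placement of $C$ into $Q$ meets these demands on its own. This takes at most $c^c$ tests per pair. A locally bijective solution exists exactly if this graph has a perfect matching. A locally surjective one exists exactly if no $C$ is isolated and some matching covers all $Q$.

Now suppose that $\deg(s)\le c$. By Observation~\ref{o:lift} we may assume that $H$ has maximum degree at most $c$. Growing the map outwards from $d$, we find at most $c^c$ homomorphic extensions to each component. Keep those that satisfy the local condition at every vertex of the component. Dynamic programming over the subsets of $N_H(s)$ decides whether one extension per component can be chosen so that every demand is served. In the bijective case we also require $\deg(d)=\deg(s)$.
\end{proof}

\section{Matching Lower Bounds}\label{s:lower}

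Let $\Phi$ be an instance of \textsc{Positive 1-in-3-SAT} with $N\ge2$ clauses. We give one reduction for each of the two terms of $c(k+c)=c^2+ck$. Call a pair $(G,H)$ of connected simple graphs \emph{equivalent to $\Phi$} if \LB{} and \LS{} both have the answer yes when $\Phi$ is satisfiable, and both have the answer no otherwise.

\subsection{Two Deleted Vertices}

\begin{lemma}\label{l:two}
In polynomial time one can construct a pair $(G,H)$ equivalent to $\Phi$ such that $|V(G)|=2|V(H)|$ and $G$ has an $O(\sqrt{\log N})$-deletion set of size $2$.
\end{lemma}

The proof passes through orientations of edges with weights $1$ and $2$, a known source of hardness in scheduling~\cite{EKS}. It sets one-to-one against two-to-one assignments of components. The same tension appears in the \textsc{IV-Matching} problem of \cite{FKKN}, which was proved NP-hard in~\cite{FolK}.

\begin{proof}
\emph{Step 1: an orientation problem.}
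We build a simple graph $\Gamma$ with \emph{light} edges of weight $1$ and \emph{heavy} edges of weight $2$. Each clause $C$ gives vertices $C^+$ and $C^-$. A variable $x$ in the clauses $C_1,\dots,C_t$ gives a cycle $x_1^+x_1^-x_2^+x_2^-\cdots x_t^+x_t^-$. Its edges $x_j^+x_j^-$ are heavy and its other edges are light. We add the light edges $x_j^+C_j^+$ and $x_j^-C_j^-$. The vertices $C^+$ have \emph{quota} $1$ and all others have quota $2$. Thus $\Gamma$ has $8N$ vertices, $9N$ light edges, $3N$ heavy edges and total quota $15N$.

An orientation is \emph{exact} if the weight entering each vertex equals its quota. In an exact orientation a cycle vertex receives either its heavy edge or both its light edges. It therefore receives exactly one cycle edge, so each cycle is oriented cyclically. Call $x$ true if its heavy edges enter the vertices $x_j^+$. Then $C^+$ receives one edge from each true variable of $C$, and $C^-$ receives one from each false variable. Hence exact orientations correspond to satisfying assignments.

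\smallskip
\emph{Step 2: labels and lifts.}
Let $p=\lceil\sqrt{2\log(16N)}\rceil+2$. Let $F$ be the graph on $a_1,\dots,a_p,b_1,\dots,b_p$ with the edges $a_ib_j$ for $j\le i$. The edges at $b_1$ or $a_p$ form a spanning tree, and $\binom{p-1}{2}\ge\log(16N)$ edges remain. A \emph{label} is a function $E(F)\to\F_2$ that is $0$ on this tree and $1$ on $a_2b_2$. There are at least $8N$ labels, so we can give the vertices $v$ of $\Gamma$ distinct labels $\alpha_v$. The sum of two labels is not a label. So two distinct labels are linearly independent, and their span contains no third label.

View a tuple $\alpha$ of $r\in\{1,2\}$ distinct labels as a map $E(F)\to\F_2^r$. Its values span $\F_2^r$. Let $F[\alpha]$ be the graph on $V(F)\times\F_2^r$ in which $(w,g)$ is adjacent to $(w',g+\alpha(ww'))$ for every edge $ww'$ of $F$. This graph is connected.

We claim that the homomorphisms from $F[\alpha]$ to $F[\beta]$ that preserve the first coordinate are exactly the maps
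\begin{equation}\label{e:affine}
(w,g)\mapsto(w,\Lambda g+t),\qquad\text{with $\Lambda$ linear and $\Lambda\circ\alpha=\beta$.}
\end{equation}
Such maps are clearly homomorphisms. Conversely, let $(w,g)\mapsto(w,f_w(g))$ be a homomorphism. The tree edges show that $f_w=f$ does not depend on $w$. Then $f(g+\alpha(e))=f(g)+\beta(e)$ for all $g$ and $e$. As the values $\alpha(e)$ span, $f(g+g')-f(g)$ does not depend on $g$. So $\Lambda=f-f(0)$ is linear and $\Lambda\circ\alpha=\beta$, which proves the claim.

\smallskip
\emph{Step 3: the two graphs.}
Fix an order $(u,v)$ on the ends of each edge $uv$ of $\Gamma$. The host $H$ consists of:
\begin{itemize}
\item for each vertex $v$ of $\Gamma$, as many copies of $F[\alpha_v]$ as its quota;
\item for each heavy edge $uv$, one copy of $F[\alpha_u,\alpha_v]$;
\item a hub $s$, adjacent to all vertices $(a_i,g)$ of all these copies.
\end{itemize}
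The guest $G$ consists of two hubs $s_0,s_1$ and a number of \emph{pieces}. Each piece $P$ is a copy of some $F[\alpha_u,\alpha_v]$ with a non-zero linear form $\chi_P:\F_2^2\to\F_2$. Its vertex $(a_i,g)$ is adjacent to the hub $s_{\chi_P(g)}$. The pieces are:
\begin{itemize}
\item for each light edge $uv$, one piece with $\chi_P(g)=g_1+g_2$;
\item for each heavy edge $uv$, two \emph{$u$-pieces} with $\chi_P(g)=g_2$ and two \emph{$v$-pieces} with $\chi_P(g)=g_1$.
\end{itemize}
Both graphs are connected, $|V(H)|=1+84pN$ and $|V(G)|=2+168pN$. The two hubs form an $8p$-deletion set of $G$.

Partition each graph into its set of hubs and the classes given by the first coordinate. For every $i$, each of the three hubs has $42N$ neighbours with first coordinate $a_i$. So the two partitions are equitable with the same matrix. By Lemma~\ref{l:KT} it suffices to consider covers.

\smallskip
\emph{Step 4: covers correspond to exact orientations.}
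A cover preserves degrees, so the preimage of $s$ is $\{s_0,s_1\}$. The first coordinate of any other vertex is determined by its degree and by whether it is adjacent to a hub. Hence each piece is mapped to a component of $H-s$ by a map of the form \eqref{e:affine}. By the choice of labels, a piece of the edge $uv$ has at most three options:
\begin{itemize}
\item a copy of $F[\alpha_u]$, by $g\mapsto g_1+t$;
\item a copy of $F[\alpha_v]$, by $g\mapsto g_2+t$;
\item if $uv$ is heavy, the copy of $F[\alpha_u,\alpha_v]$, by a translation.
\end{itemize}
Any choice among these options is locally bijective outside the hubs. It is locally bijective at both hubs if and only if each vertex $(a_i,g')$ of $H$ has exactly two preimages, one adjacent to $s_0$ and one adjacent to $s_1$.

For a copy of $F[\alpha_u]$ this means that it receives exactly one piece $P$, and that $\chi_P$ is non-zero on the kernel of the projection used. This holds exactly for the pieces of light edges at $u$ and for the $u$-pieces.

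For the copy of $F[\alpha_u,\alpha_v]$ it means that it receives exactly two pieces $P,P'$, with translations $t,t'$ such that $\chi_P(g+t)+\chi_{P'}(g+t')=1$ for all $g$. This forces $\chi_P=\chi_{P'}$. Conversely, if the forms are equal, then $t=(0,0)$ and $t'=(1,1)$ work.

So a light edge sends its piece to one of its two ends. A heavy edge $uv$ either fills its own component with the two $v$-pieces and sends the two $u$-pieces to $u$, or does the reverse. Every vertex of $\Gamma$ must receive as many pieces as its quota. Thus a cover exists if and only if $\Gamma$ has an exact orientation.
\end{proof}

Every $2$-fold cover is regular~\cite{FKKN}: exchanging the two preimages of each vertex is an automorphism. A semiregular group has at most $|V(G)|$ elements, so \textsc{RegularCover} is in NP. Lemma~\ref{l:two} therefore has the following consequence.

\begin{corollary}\label{c:two}
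\textsc{$2$-FoldCover} and \textsc{RegularCover} are NP-complete.
\end{corollary}

\subsection{Small Components}

The second reduction passes through triangle decompositions, in the spirit of Holyer~\cite{Hol} and Colbourn~\cite{Col}.

\begin{lemma}\label{l:small}
Let $c,r\ge1$, $L=\lceil\log(5N)\rceil$ and $cr\ge3L$. In time polynomial in $N+c+r$ one can construct a pair $(G,H)$ equivalent to $\Phi$ such that $|V(G)|=3|V(H)|$ and $G$ has a $c$-deletion set of size $3(r+1)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a triangle decomposition problem.}
We build a tripartite multigraph $\Gamma$ with parts $V_0,V_1,V_2$. A clause $C$ gives vertices $u_C,u'_C\in V_1$ and $v_C^+,v_C^-\in V_2$. The edges $u_Cv_C^+$ and $v_C^-u'_C$ are single, and the edges $v_C^+u'_C$ and $u_Cv_C^-$ are double.

A variable $x$ in the clauses $C_1,\dots,C_t$ gives vertices $o_{x,1},\dots,o_{x,t}\in V_2$. We join $o_{x,j}$ by single edges to $u'_{C_j}$ and $u_{C_{j+1}}$, with indices modulo $t$. For $\sigma\in\{+,-\}$ this yields an induced cycle
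\[
Z_x^\sigma:\quad u_{C_1},\ v^\sigma_{C_1},\ u'_{C_1},\ o_{x,1},\ u_{C_2},\ \dots,\ u'_{C_t},\ o_{x,t}.
\]
We add a vertex $x^\sigma\in V_0$ and join it by single edges to all vertices of $Z_x^\sigma$. Each part has at most $5N$ vertices, and there are $12N$ edges between any two parts.

In a partition of $E(\Gamma)$ into triangles, the triangles at $x^\sigma$ use one of the two perfect matchings of $Z_x^\sigma$. The edges from $o_{x,j}$ to $V_1$ force $x^+$ and $x^-$ to make opposite choices. Call $x$ true if $x^+$ uses the edges $u_Cv_C^+$. For a clause $C$, each true variable then uses $u_Cv_C^+$ and $v_C^-u'_C$, and each false variable uses $v_C^+u'_C$ and $u_Cv_C^-$. So a partition into triangles exists if and only if $\Phi$ is satisfiable.

Whether or not $\Phi$ is satisfiable, there is a fractional partition. For each variable, give weight $1/3$ to the triangles of its true state and weight $2/3$ to those of its false state. This covers each edge according to its multiplicity, and the total weight is $12N$.

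\smallskip
\emph{Step 2: words.}
Index the parts by $\Z_3$, and say that an edge has \emph{kind} $j$ if it misses $V_j$. Give the vertices of each part distinct names of $L$ bits. Let $I=\{(1,0)\}\cup([c]\times[r])$. In $[c]\times[r]$, reserve one coordinate for each of the $3L$ pairs consisting of a part and a bit position.

Each edge $e$ gets a word $w_e\in\Z_3^I$ as follows. By default, an entry equals the kind of $e$. There is one exception. If the coordinate is reserved for $V_j$ and bit $b$, and $e$ has an end in $V_j$ whose bit $b$ is $1$, then the entry is the element of $\Z_3$ that differs from both $j$ and the kind of $e$.

Three words are pairwise different in every coordinate if and only if their edges have different kinds and agree on their ends in each part, that is, form a triangle. By the fractional partition, in every coordinate each value is taken by exactly $12N$ edges.

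\smallskip
\emph{Step 3: the two graphs.}
The host $H$ has hubs $s_0,\dots,s_r$ and $12N$ disjoint paths on $c$ vertices. For $(\ell,i)\in I$, the $\ell$th vertex of every path is adjacent to $s_i$. In addition, $s_i$ has $r+i$ pendant leaves.

The guest $G$ has hubs $(s_i,a)$ for $a\in\Z_3$, and $(s_i,a)$ has $r+i$ pendant leaves. It also has a path $P_e$ on $c$ vertices for each of the $36N$ edges $e$ of $\Gamma$. For $(\ell,i)\in I$, the $\ell$th vertex of $P_e$ is adjacent to $(s_i,w_e(\ell,i))$.

The hubs form the required deletion set, and $|V(G)|=3|V(H)|$. To see that $G$ is connected, note that paths of equal kind share a copy of $s_0$. For kinds $j+1$ and $j+2$, a bit that is not constant on $V_j$ gives two paths of these kinds with a common hub. Finally, every hub is adjacent to a path.

Partition the hubs and the leaves by $i$, and the path vertices by $\ell$. By the last sentence of Step 2, the two partitions are equitable with the same matrix. By Lemma~\ref{l:KT} it suffices to consider covers.

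The hubs of $H$ have distinct degrees, all larger than the degrees of path vertices, and path vertices have degree at least $2$. So a cover maps $(s_i,a)$ to $s_i$ and leaves to leaves. It maps each $P_e$ isomorphically onto a path of $H$, and the edges at $s_0$ fix the direction. Such a map can be made locally bijective exactly when every path of $H$ receives three paths whose words are pairwise different in every coordinate. This is a partition of $E(\Gamma)$ into triangles.
\end{proof}

\subsection{The Whole Range}

Call a set $\mathcal P$ of pairs $(k,c)$ with $k\ge2$ and $c\ge1$ a \emph{scale} if membership is decidable in time polynomial in $k+c$ and, for some constant $\lambda$, every interval $[t,\lambda t]$ with $t\ge1$ contains $c(k+c)$ for some $(k,c)\in\mathcal P$. Examples are the pairs with $k=c$, the pairs with a fixed value of $c$, and the pairs with a fixed value of $k\ge2$.

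\begin{theorem}\label{t:lower}
Assume ETH and let $\mathcal P$ be a scale. Neither \LB{} nor \LS{} can be solved in time $2^{2^{o(c(k+c))}}n^{O(1)}$ on instances in which $(k,c)\in\mathcal P$ and $G$ has a $c$-deletion set of size at most $k$. This holds even if $G$ and $H$ are connected and $|V(G)|/|V(H)|\in\{2,3\}$.
\end{theorem}
\begin{proof}
Let $\gamma$ be a sufficiently large absolute constant. Given $\Phi$, find $(k,c)\in\mathcal P$ with $\gamma\log N\le c(k+c)\le\lambda\gamma\log N$.

If $k\le5c$, then $c^2\ge(\gamma/6)\log N$, and we use Lemma~\ref{l:two}. Otherwise $k\ge6$ and $ck\ge(5\gamma/6)\log N$. Then $r=\lfloor k/3\rfloor-1$ satisfies $r\ge k/8$ and $3(r+1)\le k$, and we use Lemma~\ref{l:small}.

In both cases we obtain, in polynomial time, a pair equivalent to $\Phi$ whose guest has a $c$-deletion set of size at most $k$. An algorithm as in the statement would decide $\Phi$ in time $2^{2^{o(\log N)}}N^{O(1)}=2^{o(N)}$, contradicting Proposition~\ref{p:sat}.
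\end{proof}

The scales $k=c$ and $c=1$ give the lower bounds for the fracture number and the vertex cover number in Table~\ref{tab}.

\section{Bounded Path-width and Degree}\label{s:pw}

The \emph{prism} $H_m$ has vertex set $\Z_m\times\Z_2$, \emph{rail edges} $(z,i)(z+1,i)$ and \emph{rungs} $(z,0)(z,1)$.

\begin{theorem}\label{t:pw}
Parameterized by the path-width of the guest, \LB, \LS{} and \LI{} are W[$t$]-hard for every $t$. Under ETH they cannot be solved in time $f(\pw(G))\,n^{o(\pw(G))}$ for any computable $f$. Both statements hold even if $G$ is connected and cubic and $H$ is a prism.
\end{theorem}

A \emph{linkage} is a connected loopless multigraph whose edges have lengths $\ell(e)\in\{1,2\}$. We call its vertices \emph{points}. A \emph{realization modulo $m$} is a map $x$ from the points to $\Z_m$ with $x(v)-x(u)=\pm\ell(e)$ for every edge $e=uv$. Realizability of such linkages on the line was proved NP-hard by Saxe~\cite{Saxe}; we need a version that controls the width.

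Given an ordering of the edges, a point is \emph{active} at $e$ if $e$ lies between its first and last incident edge, inclusive. The \emph{width} of the ordering is the largest number of points active at one edge.

\begin{lemma}\label{l:link}
Given a \textsc{Binary CSP} instance with a path decomposition of width $w\ge1$, one can compute in polynomial time an odd integer $m\ge13$, in unary, and a linkage with an ordering of width $O(w)$, such that the linkage has a realization modulo $m$ if and only if the instance is satisfiable.
\end{lemma}
\begin{proof}
\emph{Step 1: linear equations.}
We may assume that every constraint allows at least one pair. Order the constraints $R_1,R_2,\dots$ by the first bag that contains both their variables. Introduce a $0/1$ unknown $y_{t,a}$ for each allowed pair $a\in R_t$, and require $\sum_ay_{t,a}=1$ for each $t$. Whenever a variable $X$ occurs in $R_t$ and next in $R_{t'}$, require
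\[
\sum_{a\in R_t}a(X)\,y_{t,a}-\sum_{a\in R_{t'}}a(X)\,y_{t',a}=0,
\]
where $a(X)\in[d]$ is the value that $a$ gives to $X$. This system is solvable if and only if the instance is satisfiable.

Number the unknowns $y_1,\dots,y_\nu$ in order of $t$. An equation is \emph{open} at $j$ if $j$ lies between its least and greatest index, inclusive. Suppose that $y_j$ belongs to $R_t$. If an equation for $X$ is open at $j$, then $X$ lies in the bag chosen for $R_t$, and at most two equations for $X$ are open. So at most $2w+3$ equations are open at any $j$.

Substitute $y_j=(1+\varepsilon_0\varepsilon_j)/2$ with signs $\varepsilon_0,\dots,\varepsilon_\nu\in\{\pm1\}$. An equation $\sum_jA_jy_j=b$ becomes
\[
\sum_jA_j\varepsilon_j+\Bigl(\sum_jA_j-2b\Bigr)\varepsilon_0=0.
\]
Write the left side as a sum of \emph{terms} $\pm\varepsilon_j$, with repetitions, listed by increasing $j$ except that the terms $\pm\varepsilon_0$ come last. Each equation has at least two and at most polynomially many terms. Let $m$ be the least odd integer that is at least $13$ and exceeds the number of terms of every equation.

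\smallskip
\emph{Step 2: the linkage.}
Suppose $uv$ and $u'v'$ are edges of length $1$. A \emph{ladder} from $(u,v)$ to $(u',v')$ consists of two paths $u=u_0,\dots,u_{m-1}=u'$ and $v=v_0,\dots,v_{m-1}=v'$ with new inner points and edges of length $2$, together with edges $u_iv_i$ of length $1$ for $0<i<m-1$.

In a realization, $x(v_i)-x(u_i)$ is $\pm1$ and changes by $0$ or $\pm4$ in each step. As $m\ge13$, it is constant. Conversely, any positions of the four ends with $x(v)-x(u)=x(v')-x(u')=\pm1$ extend to the ladder. This is because the sums $2(m-1)-4i$ of $m-1$ steps $\pm2$, for $0\le i<m$, cover all residues modulo the odd number $m$.

Take points $o,z_0,\dots,z_\nu$ and edges $oz_j$ of length $1$. For each equation with $s$ terms, take a cycle $p_0p_1\cdots p_s$ with $p_s=p_0$ and edges of length $1$. If its $i$th term is $+\varepsilon_j$, add a ladder from $(o,z_j)$ to $(p_{i-1},p_i)$. If it is $-\varepsilon_j$, add a ladder from $(o,z_j)$ to $(p_i,p_{i-1})$.

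Given a realization, set $\varepsilon_j=x(z_j)-x(o)$. Each cycle shows that the terms of its equation sum to $0$ modulo $m$. As there are fewer than $m$ terms, they sum to $0$. Conversely, given signs that solve the equations, put $o$ at $0$, $z_j$ at $\varepsilon_j$ and each $p_i$ at the $i$th partial sum, and extend to the ladders.

\smallskip
\emph{Step 3: the ordering.}
List $oz_0$ first. For $j=1,\dots,\nu$, list $oz_j$ and then treat the terms $\pm\varepsilon_j$ of every equation. If $j$ is the greatest index of an equation, treat its terms $\pm\varepsilon_0$ next. To treat a term, list its cycle edge and then its ladder, step by step. At any time the active points are among $o$, $z_0$, $z_j$, two points for each open equation, and a bounded number of points for the current term. So the width is $O(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pw}]
Take the linkage and the modulus $m$ from Lemma~\ref{l:link}, and let $H=H_m$. For each edge $e=uv$ take a copy of $H_m$ and delete its rungs at $z=0$ and $z=4\ell(e)$. The ends of these two rungs form the \emph{sockets} of $e$ at $u$ and at $v$.

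Let $u$ be a point with incident edges $e_1,\dots,e_t$, in the given order. For each $i$ modulo $t$, add a \emph{link} from the vertex with second coordinate $1$ in the socket of $e_i$ at $u$ to the vertex with second coordinate $0$ in the socket of $e_{i+1}$ at $u$. The resulting graph $G$ is simple, connected and cubic. Since $H$ is also cubic, the three problems coincide on $(G,H)$.

Suppose that $x$ is a realization. For $e=uv$ choose $\delta_e\in\{\pm1\}$ with $x(v)=x(u)+\delta_e\ell(e)$, and map the copy of $e$ by $(z,i)\mapsto(4x(u)+\delta_ez,\,i)$. Every link at a point $u$ goes to the rung at $4x(u)$, so this map is a cover.

Conversely, let $\phi$ be a cover and consider one copy. Being locally injective, $\phi$ maps $4$-cycles to $4$-cycles, and it maps two $4$-cycles of the copy that share a rung to different ones. In $H$, a rung lies in two $4$-cycles and a rail edge in only one. So a remaining rung that lies in two $4$-cycles of the copy maps to a rung.

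Each of the two stretches between the sockets contains at least three rungs. Hence every other remaining rung is opposite to such a rung in a $4$-cycle, and it maps to a rung too. Every rail edge of the copy meets a remaining rung, so it maps to a rail edge. Each rail is therefore mapped to a rail of $H$ without backtracking. The rungs at $z=1$ and $z=2$ align the two rails, so on this copy
\[
\phi(z,i)=(\delta z+\theta,\ i+\eta)\qquad\text{for some }\delta\in\{\pm1\},\ \theta\in\Z_m,\ \eta\in\Z_2.
\]
It follows that links map to rungs. So the images of all sockets at a point $u$ have the same first coordinate $y(u)$, and $y(v)-y(u)=\pm4\ell(e)$ for each edge $e=uv$. As $m$ is odd, $x=4^{-1}y$ is a realization.

It remains to bound the path-width. Each copy has a path decomposition with bags of at most six vertices. Concatenate these in the order of the edges. To every bag of the copy of $e$, add both ends of each link that joins copies of edges $e',e''$ with $e'\le e\le e''$. The result is a path decomposition of $G$. Each such link belongs to a point active at $e$, and each point contributes at most three links. Hence $\pw(G)=O(w)$. The construction takes polynomial time, so the theorem follows from Proposition~\ref{p:csp}.
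\end{proof}

\section{Conclusions}

Under ETH, the parameter dependence of \LB{} and \LS{} is $2^{2^{\Theta(c(k+c))}}$ as soon as two vertices may be deleted, and it is single-exponential for one vertex. Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither problem is fixed-parameter tractable in treewidth plus maximum degree.

Two questions remain. Our lower bounds rely on a prescribed host, so we have not shown that Theorem~\ref{t:role} is optimal for \RA. We also do not know whether the factor $2^{O(c\log c)}$ in Theorem~\ref{t:one} can be lowered to $2^{O(c)}$.

\end{document}
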